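\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Hs}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\card}{card}
\renewcommand{\Re}{\operatorname{Re}}

\title[Operators with gaps and the law of inertia]{Self-adjoint extension and min-max principle for operators with gaps. A short proof by the law of inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolbeault, Esteban and S\'er\'e showed that a symmetric operator with a variational gap has a distinguished self-adjoint extension, whose eigenvalues in the gap obey a min-max principle. We give a short proof of their theorem under the same hypotheses. The extension is defined through its resolvent. One quadratic form is then diagonalized in two ways, and Sylvester's law of inertia shows that the spectrum and the min-max levels have the same counting function. The eigenvalues, their multiplicities and the threshold of the essential spectrum all follow from this equality.
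\end{abstract}

\maketitle

\section{Introduction and main result}

The Dirac-Coulomb operator $-i\,\alpha\cdot\nabla+\beta-\nu/|x|$, with $0<\nu\le1$ and domain $C_c^\infty(\mathbb R^3\setminus\{0\},\mathbb C^4)$, raises two questions. Which self-adjoint extension should be used, and how can its eigenvalues in $(-1,1)$ be computed from test functions? For a semibounded operator, the answers would be the Friedrichs extension and the Courant-Fischer principle. For the Dirac operator, Talman~\cite{Tal} and Datta and Devaiah~\cite{DD} suggested maximizing the Rayleigh quotient over the lower components of the spinor before minimizing over the upper ones.

Abstract theorems of this kind were proved for self-adjoint operators in~\cite{GS,GLS,DES00}; their hypotheses are compared in~\cite{See}. Esteban and Loss~\cite{EL} used a Schur complement to select an extension of a symmetric operator. Schimmer, Solovej and Tokus~\cite{SST} answered both questions together when the negative block is essentially self-adjoint. Dolbeault, Esteban and S\'er\'e~\cite{DES23} removed this condition, and allowed finitely many min-max levels to sit at the lower edge of the gap. Theirs is the only proof in this generality that we know of. The purpose of this note is to give a simpler one.

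We work in a Hilbert space $\Hs$ whose scalar product is linear in the second variable. A quadratic form and its polar form share a symbol, $\D(\cdot)$ stands for a domain, $\dotplus$ is an algebraic direct sum, and $\inf\emptyset=+\infty$. The {\it index} $\ind s\in\{0,1,\dots,\infty\}$ of a real-valued quadratic form $s$ is the supremum of the integers $k$ such that $s$ is negative definite on some $k$-dimensional subspace.

Besides the spectral theorem, only three textbook facts will be used.

\smallskip\noindent
{\bf (F)} {\it Friedrichs extension}~\cite[Chapter VI]{Kato}. Let $S$ be densely defined and symmetric, with $s(x)=\ip{x}{Sx}$ bounded from below. Then $s$ is closable, and its closure $\overline s$ is the form of a self-adjoint extension $T$ of $S$. A vector $x\in\D(\overline s)$ lies in $\D(T)$ and solves $Tx=f$ if and only if $\overline s(x,u)=\ip fu$ for all $u\in\D(S)$, or equivalently for all $u\in\D(\overline s)$.

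\smallskip\noindent
{\bf (G)} {\it Glazman's lemma}. In the same situation, for every $c\in\mathbb R$,
\[
\ind\big(s-c\|\cdot\|^2\big)=\ind\big(\overline s-c\|\cdot\|^2\big)=\Rank\mathbf 1_{(-\infty,c)}(T)\,.
\]
The first equality holds because a negative definite Gram matrix remains so when the vectors move slightly in the form norm. The second holds because $\overline s-c\|\cdot\|^2$ is negative definite on the range of the projector and nonnegative on its kernel.

\smallskip\noindent
{\bf (S)} {\it Sylvester's law of inertia}. The index is invariant under linear bijections, and the form $(x_1,x_2)\mapsto s_1(x_1)+s_2(x_2)$ has index $\ind s_1+\ind s_2$. This reduces to the case of matrices, since a finite-dimensional subspace of a product lies in a product of finite-dimensional subspaces. No topology is involved, and the indices may be infinite.

\medskip
We now describe the setting of~\cite{DES23}. Let $A$ be a symmetric operator with dense domain $F$, and let $\Hs=\Hs_+\oplus\Hs_-$ be an orthogonal splitting with projectors $\Lambda_\pm$. Put $a(x):=\ip{x}{Ax}$. The first two hypotheses are
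\begin{gather}
F_\pm:=\Lambda_\pm F\subset F\,,\tag{H1}\label{H1}\\
\lambda_0:=\sup_{x\in F_-\setminus\{0\}}\frac{a(x)}{\|x\|^2}<+\infty\,.\tag{H2}\label{H2}
\end{gather}
The min-max levels
\[
\lambda_k:=\inf_{\substack{V\subset F_+\\ \dim V=k}}\ \sup_{x\in(V\oplus F_-)\setminus\{0\}}\frac{a(x)}{\|x\|^2}\,,\qquad k\ge1\,,
\]
satisfy $\lambda_0\le\lambda_1\le\lambda_2\le\cdots$, and we call their limit $\lambda_\infty$. The third hypothesis is the gap condition
\begin{equation}\tag{H3}\label{H3}
\lambda_{k_0}>\lambda_{k_0-1}=\lambda_0\quad\text{for some }k_0\ge1\,.
\end{equation}

By \eqref{H2} and (F), the form $b:=-a|_{F_-}$ is bounded from below and closable in $\Hs_-$, and $-\Lambda_-A|_{F_-}$ has a Friedrichs extension $B\ge-\lambda_0$. For $E>\lambda_0$, the form $\overline b_E:=\overline b+E\|\cdot\|^2$ is therefore coercive. For $x_+\in F_+$, set
\begin{gather*}
L_Ex_+:=(B+E)^{-1}\Lambda_-Ax_+\,,\\
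q_E(x_++L_Ex_+):=\ip{x_+}{(A-E)x_+}+\ip{L_Ex_+}{(B+E)L_Ex_+}\,.
\end{gather*}
The domain of the form $q_E$ is the graph $\Gamma_E:=(1+L_E)F_+$. We write $\overline\Gamma_E$ for the closure of this graph in $\Hs$, and $\Pi_E$ for the orthogonal projector onto $\overline\Gamma_E$.

\begin{theorem}[{\cite[Theorem 1]{DES23}}]\label{main}
Assume \eqref{H1}, \eqref{H2} and \eqref{H3}, and let $E>\lambda_0$.

\noindent{\rm (i)} The forms $b$ and $q_E$ are bounded from below and closable, in $\Hs_-$ and $\overline\Gamma_E$ respectively, and $\D(\overline q_E)\cap\D(\overline b)=\{0\}$.

\noindent{\rm (ii)} Exactly one self-adjoint extension $\widetilde A$ of $A$ has its domain inside $\D(\overline q_E)\dotplus\D(\overline b)$. It is independent of $E$, and
\[
\D(\widetilde A)=\D(A^*)\cap\big(\D(\overline q_E)\dotplus\D(\overline b)\big)\,.
\]

\noindent{\rm (iii)} One has $\lambda_\infty=\inf\big(\sigma_{\rm ess}(\widetilde A)\cap(\lambda_0,\infty)\big)$. The eigenvalues of $\widetilde A$ in $(\lambda_0,\lambda_\infty)$, repeated according to multiplicity, are the levels $\lambda_k$ lying in this interval.
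\end{theorem}

The proof is built on three observations.

\smallskip\noindent
(1) {\it The index of $q_E$ is the number of levels $\lambda_k$, $k\ge1$, below $E$.} This is all we need to know about the variational problem.

\smallskip\noindent
(2) {\it For $\lambda_0<E<\lambda_{k_0}$, the operator $A-E$ has an explicit left inverse $R$ which is bounded and self-adjoint.} Hence $\widetilde A:=E+R^{-1}$ is a self-adjoint extension of $A$, and no separate proof of symmetry is required.

\smallskip\noindent
(3) {\it For $\mu>E$, the direct sum of $\overline q_E$ and $(\mu-E)^{-1}-R$ is congruent to the direct sum of $\overline q_\mu$ and a positive form.} This is the identity \eqref{key} below, and it is the main point of the note. Comparing indices yields
\begin{equation}\label{count}
\Rank\mathbf 1_{(\lambda_0,\mu)}(\widetilde A)=\card\{k:\lambda_0<\lambda_k<\mu\}\qquad\text{for all }\mu>\lambda_0\,,
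\end{equation}
which contains the whole of (iii).

\medskip
Here is how the argument relates to earlier work. Statements of~\cite{DES23} are numbered as in its arXiv version.

\smallskip\noindent$\bullet$
The proofs in~\cite{DES00,SST,DES23} introduce a second family of min-max levels $\ell_k(E)$, those of $q_E$, and identify $\lambda_k$ as the zero of $\ell_k$. Spectral information is then carried from the Schur complement to $\widetilde A$ at each energy. Counting makes this unnecessary. We need neither the levels $\ell_k(E)$ and their two-sided bounds \cite[Proposition~3]{DES23}, nor the graph-norm estimates for oblique projectors \cite[Proposition~15]{DES23}, nor the comparison of spectra by approximate eigenvectors \cite[Lemma~18]{DES23}. Observation (2) also removes the need to extend the block decomposition to $A^*$ \cite[Proposition~11]{DES23}. The cases $k_0=1$ and $k_0\ge2$ are treated together.

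\smallskip\noindent$\bullet$
The idea of closing $q_E$ in $\overline\Gamma_E$ belongs to~\cite{DES23} and to the corrigendum of~\cite{DES00}. Lemmas~\ref{block} and~\ref{energy} reorganize computations found in~\cite{SST,DES23}. Lemma~\ref{index} is a counting version of the sign rule for $\ell_k(E)$ in~\cite{DES00}, and our lower bound on $q_E$ is a variant of \cite[Lemma~7]{DES23}. The formula that we take as the definition of $R$ is a conclusion of \cite[Proposition~12]{DES23}. Everything we need from these sources is proved below.

\smallskip\noindent$\bullet$
Extending an operator with a gap by extending its inverse is a classical device, see Krein~\cite{Krein} and~\cite{BN}. Completing a square in two ways is the mechanism behind Haynsworth's inertia formula~\cite{Hay} and the Birman-Schwinger principle; an operator version is given in~\cite{BK}. Indices of Schur complements also enter variational principles for block operator matrices under other hypotheses, see for instance~\cite{KLT,Win,Vla}. Our contribution is to apply the inertia formula to the resolvent $R$, which links $q_\mu$ directly to the spectral projectors of $\widetilde A$.

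\medskip
Section~\ref{S2} collects the algebraic properties of $q_E$, and Section~\ref{S3} deals with its closure. Parts (ii) and (iii) of the theorem are proved in Sections~\ref{S4} and~\ref{S5}. Section~\ref{S6} spells out \eqref{count} for the Dirac-Coulomb operator.

\section{The form $q_E$ and its index}\label{S2}

Only \eqref{H1} and \eqref{H2} are assumed in this section.

\subsection{Block diagonalization}

We extend $a$ to $\widehat F:=F_+\oplus\D(\overline b)$ by
\[
a(x_++y):=a(x_+)+2\Re\ip{y}{Ax_+}-\overline b(y)\,,
\]
and set $a_E:=a-E\|\cdot\|^2$. For fixed $x_+$, these expressions are continuous in $y$ for the form norm of $\overline b$. Since $\overline b(y,v)=-\ip{y}{Av}$ when $v\in F_-$, we have
\begin{equation}\label{rep}
a_E(X,U)=\ip{X}{(A-E)U}\qquad\text{for }X\in\widehat F,\ U\in F\,.
\end{equation}

\begin{lemma}\label{block}
Let $E>\lambda_0$.

\noindent{\rm (a)} For $x,u\in\Gamma_E$ and $z,v\in\D(\overline b)$,
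\begin{equation}\label{diag}
a_E(x+z,u+v)=q_E(x,u)-\overline b_E(z,v)\,.
\end{equation}

\noindent{\rm (b)} The form $q_E$ comes from a symmetric operator $S_E:\Gamma_E\to\overline\Gamma_E$. If $U\in F$ is written as $u+v$ with $u:=(1+L_E)\Lambda_+U$, then $v\in\D(B)$ and
\begin{equation}\label{proj}
\Pi_E(A-E)U=S_Eu\,,\qquad\Lambda_-(A-E)U=-(B+E)v\,.
\end{equation}

\noindent{\rm (c)} If $x\in\overline\Gamma_E$, $z\in\D(\overline b)$ and $x+z$ is orthogonal to $(A-E)F_-$, then $z=0$. In particular, $\overline\Gamma_E\cap\D(\overline b)=\{0\}$.
\end{lemma}

\begin{proof}
(a) For $x_+\in F_+$ and $y\in\D(\overline b)$, the definition of $L_E$ gives $\ip{y}{Ax_+}=\overline b_E(y,L_Ex_+)$. Completing the square, we get
\[
a_E(x_++y)=q_E(x_++L_Ex_+)-\overline b_E(y-L_Ex_+)\,,
\]
and \eqref{diag} follows by polarization.

(b) We have $v=\Lambda_-U-L_E\Lambda_+U\in\D(B)$. By \eqref{rep} and \eqref{diag}, for all $x\in\Gamma_E$ and $z\in\D(\overline b)$,
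\[
\ip{x}{(A-E)U}=q_E(x,u)\,,\qquad\ip{z}{(A-E)U}=-\ip{z}{(B+E)v}\,.
\]
The first equality shows that $\Pi_E(A-E)U$ depends only on $u$. Call this vector $S_Eu$. Every $u\in\Gamma_E$ arises from some $U\in F$, and $q_E(x,u)=\ip{x}{S_Eu}$, so $S_E$ is symmetric. The second equality gives the other half of \eqref{proj}, because $\D(\overline b)$ is dense in $\Hs_-$.

(c) For $U\in F_-$ we have $u=0$ and $v=U$, so \eqref{proj} yields
\[
0=\ip{x+z}{(A-E)U}=-\overline b_E(z,U)\,.
\]
As $F_-$ is a core of the coercive form $\overline b_E$, this forces $z=0$. The last assertion is the case $x+z=0$.
\end{proof}

\subsection{Change of energy}

The operator $G_E:=(B+E)^{-1}\Lambda_-$ is bounded, self-adjoint and nonnegative on $\Hs$, with range $\D(B)$. Whenever two energies $\mu>E>\lambda_0$ are given, we write
\[
t:=\mu-E\,,\qquad J:=1+t\,G_E\,.
\]
Thus $J$ is bounded and self-adjoint with $J\ge1$, and $J^{-1}$ is bounded.

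\begin{lemma}\label{energy}
The operator $J$ maps $\Gamma_\mu$ onto $\Gamma_E$, and for $y\in\Gamma_\mu$,
\begin{equation}\label{shift}
q_\mu(y)=q_E(Jy)-t\,\ip{y}{Jy}\,.
\end{equation}
\end{lemma}

\begin{proof}
The operator $J$ is the identity on $\Hs_+$, and $JL_\mu=L_E$ by the resolvent identity. Hence $J\Gamma_\mu=\Gamma_E$. Since $Jy-y\in\D(\overline b)$, formula \eqref{diag} at the two energies gives $q_\mu(y)=a_\mu(y,Jy)$ and $q_E(Jy)=a_E(y,Jy)$. Subtracting, we obtain \eqref{shift}.
\end{proof}

\subsection{The index}

\begin{lemma}\label{index}
For every $E>\lambda_0$, one has $\ind q_E=\card\{k\ge1:\lambda_k<E\}$.
\end{lemma}

\begin{proof}
We show that $\lambda_k<E$ if and only if $\ind q_E\ge k$.

If $\lambda_k<E$, there are $\varepsilon>0$ and a $k$-dimensional space $V\subset F_+$ such that $a_E\le-\varepsilon\|\cdot\|^2$ on $V\oplus F_-$. By continuity this inequality holds on $V\oplus\D(\overline b)$. So $q_E$ is negative definite on the $k$-dimensional space $(1+L_E)V$, where it agrees with $a_E$.

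Conversely, let $q_E$ be negative definite on a $k$-dimensional space $W\subset\Gamma_E$. Choose $\varepsilon>0$ such that $q_E\le-2\varepsilon\|\cdot\|^2$ on $W$ and $\overline b_E\ge2\varepsilon\|\cdot\|^2$. By \eqref{diag}, for $x\in W$ and $z\in\D(\overline b)$,
\[
a_E(x+z)\le-2\varepsilon\big(\|x\|^2+\|z\|^2\big)\le-\varepsilon\|x+z\|^2\,.
\]
The space $V:=\Lambda_+W$ has dimension $k$, and $V\oplus F_-\subset W+\D(\overline b)$. Therefore $\lambda_k\le E-\varepsilon$.
\end{proof}

\section{The closed form $\overline q_E$ and the operator $T_E$}\label{S3}

From now on \eqref{H3} is assumed as well. By Lemma~\ref{index},
\begin{equation}\label{const}
\ind q_E=m:=k_0-1\qquad\text{for }\lambda_0<E<\lambda_{k_0}\,.
\end{equation}

\begin{proposition}\label{closure}
{\rm (a)} For every $E>\lambda_0$, the form $q_E$ is bounded from below and closable in $\overline\Gamma_E$, and $S_E$ has a Friedrichs extension $T_E$.

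\noindent{\rm (b)} For $\mu>E>\lambda_0$, the operator $J$ maps $\D(\overline q_\mu)$ onto $\D(\overline q_E)$, and \eqref{shift} holds for the closed forms. The space $\mathcal Q:=\D(\overline q_E)+\D(\overline b)$ is independent of $E$.

\noindent{\rm (c)} For $\lambda_0<E<\lambda_{k_0}$, the operator $T_E$ has a bounded inverse.
\end{proposition}

\begin{proof}
(a) First let $E<\lambda_{k_0}$. By \eqref{const} there are $w_1,\dots,w_m\in\Gamma_E$ with $q_E(w_i,w_j)=-\delta_{ij}$; this family is empty if $m=0$. For $x\in\Gamma_E$, the vector $x':=x+\sum_jq_E(w_j,x)\,w_j$ is $q_E$-orthogonal to every $w_j$. So $q_E(x')\ge0$, since otherwise the index would exceed $m$. Hence
\[
q_E(x)=q_E(x')-\sum_j|\ip{S_Ew_j}{x}|^2\ge-\Big(\sum_j\|S_Ew_j\|^2\Big)\|x\|^2\,.
\]
By \eqref{shift}, $q_\mu$ is then bounded from below for every $\mu>E$. The remaining assertions follow from Lemma~\ref{block}(b) and (F).

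(b) Since $J$ and $J^{-1}$ are bounded, \eqref{shift} shows that $J:\Gamma_\mu\to\Gamma_E$ is an isomorphism for the form norms. Taking closures proves the first sentence. The second follows because $J-1$ takes its values in $\D(\overline b)$.

(c) Pick $\mu\in(E,\lambda_{k_0})$ and let $\delta:=t/\|J\|$. Since $J^2\le\|J\|\,J$, formula \eqref{shift} gives $q_\mu(y)\le q_E(Jy)-\delta\|Jy\|^2$ on $\Gamma_\mu$. By (G) and \eqref{const},
\[
\Rank\mathbf 1_{(-\infty,\delta)}(T_E)\le\ind q_\mu=m=\Rank\mathbf 1_{(-\infty,0)}(T_E)\,.
\]
The spectrum of $T_E$ below $\delta$ thus consists of $m$ negative eigenvalues, counted with multiplicity. In particular it does not contain $0$.
\end{proof}

Together with Lemma~\ref{block}(c), this proves Theorem~\ref{main}(i).

\section{The self-adjoint extension}\label{S4}

For $\lambda_0<E<\lambda_{k_0}$, we define two bounded self-adjoint operators on $\Hs$ by
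\[
K:=T_E^{-1}\Pi_E\,,\qquad R:=K-G_E\,.
\]

\begin{proposition}\label{extension}
The operator $R$ is injective, and $\widetilde A:=E+R^{-1}$ is a self-adjoint extension of $A$ with domain $\D(A^*)\cap\mathcal Q$. No other self-adjoint extension has its domain inside $\mathcal Q$.
\end{proposition}

\begin{proof}
For $U=u+v\in F$ as in Lemma~\ref{block}(b), the relations \eqref{proj} give
\[
R\,(A-E)U=u+v=U\,.
\]
So the self-adjoint operator $R$ has dense range. It is therefore injective, with a self-adjoint inverse, and the same formula shows that $\widetilde A$ extends $A$. It follows that $\widetilde A\subset A^*$. Moreover $\D(\widetilde A)=R\Hs\subset\D(T_E)+\D(B)\subset\mathcal Q$.

Conversely, let $X\in\D(A^*)\cap\mathcal Q$. The vector $X-R(A^*-E)X$ belongs to $\mathcal Q$, so it can be written as $x+z$ with $x\in\D(\overline q_E)$ and $z\in\D(\overline b)$. It also belongs to $\ker(A^*-E)$, which means that it is orthogonal to $(A-E)F$. Lemma~\ref{block}(c) gives $z=0$. Then \eqref{proj} gives $\overline q_E(x,u)=\ip{x}{S_Eu}=0$ for all $u\in\Gamma_E$. By (F), $x\in\ker T_E=\{0\}$. Thus $X=R(A^*-E)X\in\D(\widetilde A)$.

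Finally, a self-adjoint extension of $A$ with domain in $\mathcal Q$ is a restriction of $A^*$, hence of $\widetilde A$. Being self-adjoint, it equals $\widetilde A$.
\end{proof}

Since $\mathcal Q$ is the same for all $E>\lambda_0$, the operator $\widetilde A$ does not depend on $E$, and Theorem~\ref{main}(ii) is proved.

\section{The counting formula and the min-max principle}\label{S5}

\begin{proposition}\label{inertia}
If $\lambda_0<E<\lambda_{k_0}$ and $\mu>E$, then
\[
\ind q_E+\Rank\mathbf 1_{(E,\mu)}(\widetilde A)=\ind q_\mu\,.
\]
\end{proposition}

\begin{proof}
We claim that, for all $(y,f)\in\D(\overline q_\mu)\times\Hs$,
\begin{equation}\label{key}
\overline q_E(Jy-Kf)+\ip{f}{(t^{-1}-R)f}=\overline q_\mu(y)+t^{-1}\ip{f-ty}{J(f-ty)}\,.
\end{equation}
Indeed, both sides are equal to
\[
\overline q_E(Jy)-2\Re\ip{Jy}{f}+t^{-1}\ip{f}{Jf}\,.
\]
For the left side, use $t^{-1}-R=t^{-1}J-K$ and the relation $\overline q_E(x,Kf)=\ip xf$, valid for all $x\in\D(\overline q_E)$. For the right side, use \eqref{shift} for the closed forms.

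By Proposition~\ref{closure}(b), the map $(y,f)\mapsto(Jy-Kf,f)$ is a linear bijection onto $\D(\overline q_E)\times\Hs$. The map $(y,f)\mapsto(y,f-ty)$ is a linear bijection of $\D(\overline q_\mu)\times\Hs$ onto itself. So (S) and (G) give the index of each side of \eqref{key}. Since $J$ is positive, the result is
\[
\ind q_E+\Rank\mathbf 1_{(1/t,\infty)}(R)=\ind q_\mu+0\,.
\]
Finally, $R=(\widetilde A-E)^{-1}$, and $(\lambda-E)^{-1}>1/t$ if and only if $E<\lambda<\mu$. Hence $\mathbf 1_{(1/t,\infty)}(R)=\mathbf 1_{(E,\mu)}(\widetilde A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(iii)}]
Let $\mu>\lambda_0$ and $\lambda_0<E<\min(\mu,\lambda_{k_0})$. Proposition~\ref{inertia}, Lemma~\ref{index} and \eqref{const} give
\[
\Rank\mathbf 1_{(E,\mu)}(\widetilde A)=\card\{k\ge k_0:\lambda_k<\mu\}\,.
\]
As $E\downarrow\lambda_0$, these projectors increase strongly to $\mathbf 1_{(\lambda_0,\mu)}(\widetilde A)$, and we obtain \eqref{count}. Let $N(\mu)$ be the common value of its two sides.

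For $\mu<\lambda_\infty$, the number $N(\mu)$ is finite. So the spectrum of $\widetilde A$ in $(\lambda_0,\lambda_\infty)$ is discrete. At any point $\lambda$ of this interval, computing the jump of $N$ from both sides of \eqref{count} gives
\[
\dim\ker(\widetilde A-\lambda)=\card\{k:\lambda_k=\lambda\}\,.
\]
If $\lambda_\infty=\infty$, nothing remains to be shown. Otherwise $N$ is finite to the left of $\lambda_\infty$ and infinite to its right. Every neighbourhood of $\lambda_\infty$ then has a spectral projector of infinite rank, that is, $\lambda_\infty\in\sigma_{\rm ess}(\widetilde A)$.
\end{proof}

\section{The Dirac-Coulomb example}\label{S6}

As an illustration, we return to the operator of the Introduction. Let $\Lambda_+$ and $\Lambda_-$ project onto the upper and lower two-spinors. Then \eqref{H1} and \eqref{H2} hold with $\lambda_0=-1$. In terms of the upper spinor $\phi\in C_c^\infty(\mathbb R^3\setminus\{0\},\mathbb C^2)$ and of the Pauli matrices $\sigma$, the form $q_\mu$ is
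\begin{equation}\label{dirac}
\int_{\mathbb R^3}\left(\frac{|\sigma\cdot\nabla\phi|^2}{1+\mu+\nu/|x|}+\Big(1-\mu-\frac{\nu}{|x|}\Big)|\phi|^2\right)dx\,.
\end{equation}
The Hardy-Dirac inequality of~\cite{DES00,DELV} states that \eqref{dirac} is nonnegative when $\mu=0$ and $\nu=1$. By monotonicity in $\nu$, we get $\ind q_0=0$ for all $0<\nu\le1$. Lemma~\ref{index} then gives $\lambda_1\ge0$, so that \eqref{H3} holds with $k_0=1$. For every $\mu>-1$, the rank of $\mathbf 1_{(-1,\mu)}(\widetilde A)$ is therefore the index of \eqref{dirac}. This is Talman's principle in counting form.

In general, Lemma~\ref{index} shows that \eqref{H3} holds exactly when some $q_E$ has finite index. This is the property checked in \cite[Section~6]{DES23} for molecules and for sign-changing potentials.

\end{document}
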